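\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{subsec}[equation]{}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\dep}{dp}
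\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Lie Algebras Graded by Root Systems of Higher Witt Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a nondegenerate even lattice of rank $d$ that contains the orthogonal sum of $A_2$ and three hyperbolic planes. We prove that the Chevalley relations on the roots of $\La$, together with Slodowy's vanishing condition, define Borcherds' Lie algebra of physical states. All root multiplicities are therefore given by a closed formula, and the algebra is simple exactly when $d\neq 26$. With only two hyperbolic planes, we prove that the real root vectors still generate the physical states. This determines the Lie algebra of Saito and Yoshii for every isolated surface singularity in $\C^3$ with nondegenerate Milnor lattice that is not simple, simple elliptic, or a cusp.
\end{abstract}
\maketitle

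\section{Introduction}

The root-graded Lie algebras of \cite{BM} and \cite{BZ} and the extended affine Lie algebras of \cite{AABGP} answer to a common question. Saito \cite{S} and Slodowy \cite{Sl} sought a Lie algebra for the lattice of vanishing cycles of an isolated singularity, as a Lie algebra of type A, D or E belongs to a simple singularity. For semidefinite forms the resulting theory is well understood. The centerless core of an extended affine Lie algebra is a Lie torus, and Lie tori have been described type by type through their coordinate algebras. Benkart and Yoshii \cite{BY} treat type C, and \cite{N} surveys the subject.

Among surface singularities in $\C^3$, however, only the simple and simple elliptic ones have a semidefinite lattice. Apart from the cusps, all the others have a lattice containing two orthogonal hyperbolic planes \cite{E}. Their root systems have no simple roots, so Kac--Moody theory does not apply either. Two constructions have been proposed for such a lattice $\La$. Slodowy takes generators indexed by roots, imposes relations of Chevalley type, and requires all weight spaces of norm greater than $2$ to vanish. Saito and Yoshii \cite{SY} take the subalgebra $\fm(\La)$ generated by the real root vectors in Borcherds' Lie algebra $\p(\La)$ of physical states \cite{Bo}. Beyond the semidefinite case, one would like to know whether relations of this kind define $\fm(\La)$, and what the root multiplicities are.

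Lorentzian lattices give little encouragement. For the lattice of $E_{10}$, the algebra $\fm(\La)$ is the Kac--Moody algebra. It is already smaller than $\p(\La)$ at the roots of norm $-2$, where the dimensions are $44$ and $45$, and no closed formula for all its multiplicities is known (see \cite{F}, \cite{GN}). Even Frenkel's upper bound for the rank three algebra $A_1^{++}$ is a recent theorem \cite{Le}.

We show that both questions have complete answers at higher Witt index. Let $U$ be the hyperbolic plane, and let $\La$ be a nondegenerate even lattice of rank $d$. If $\La$ contains $U\oplus U\oplus A_2$, then $\fm(\La)=\p(\La)$ (Theorem \ref{thm:gen}). Each nonzero $\al\in\La$ then has multiplicity
$$
p_{d-1}\big(1-\tfrac12(\al,\al)\big)-p_{d-1}\big(-\tfrac12(\al,\al)\big),
$$
where $p_k(n)$ counts the partitions of $n$ into parts of $k$ colors. Our main result, Theorem \ref{thm:main}, states that if $\La$ contains $U\oplus U\oplus U\oplus A_2$, then this Lie algebra is \emph{defined} by the Chevalley relations on its roots and Slodowy's vanishing condition. It thus plays for these root systems the part that the split simple grading subalgebra plays for finite ones. We impose the relations on all roots, whereas Slodowy starts from a basis; Remark \ref{rem:open} records what this leaves open.

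The proof compares two bounds on the weight spaces of level one with respect to an isotropic vector. The lower bound, in Section 3, comes from leading terms of vertex operators, a device familiar from the no-ghost theorem (\cite{DDF}, \cite{Br}, \cite{GT}). For the upper bound, we extract from the relations a toroidal subalgebra of nullity three (Section 4), by computations like those of \cite{MRY} and \cite{BM}. In Section 5 we analyze its action at level one with the factorization method of \cite{FK} and \cite{LW}. The Virasoro factor in Billig's modules for toroidal extended affine Lie algebras \cite{Bi} is the model for that step. Section 6 shows that nothing else occurs at level one.

\section{Preparation}

\emph{All algebras are complex, all lattices are even, and $\al^2$ means $(\al,\al)$.}

\begin{subsec}{\rm\textbf{Root systems of split lattices.}}\end{subsec}

Let $M$ be a lattice, possibly degenerate. If $\al^2=\be^2=2$ and $(\al,\be)=-1$, we call $\al+\be$ a \emph{triangle sum}. The summands of triangle sums are the \emph{roots} of $M$, and $R(M)$ is the set of roots. A subset of $R(M)$ is \emph{closed} if it is stable under negation and triangle sums. Join two roots by an edge when their inner product is $\pm1$. Each connected component of this graph is closed. A map $f$ from $R(M)$ to a vector space is \emph{additive} if $f(\al+\be)=f(\al)+f(\be)$ for all triangle sums.

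\begin{defn}
A lattice $M$ is \emph{$k$-split} if it is nondegenerate and is an orthogonal sum $U_1\oplus\dots\oplus U_k\oplus M_0$, where $U_i$ has a basis of isotropic vectors $\de_i,\de_i^*$ with $(\de_i,\de_i^*)=1$, and $M_0$ contains roots $\be_1,\be_2$ with $(\be_1,\be_2)=-1$.
\end{defn}

Since $U$ is unimodular, this says that $M$ is nondegenerate and contains $U^{k}\oplus A_2$. We write $\de=\de_1$, $\de^*=\de_1^*$ and $M'=U_1^\perp$. The \emph{level} of $\al$ is $(\al,\de)$. The vectors of level one and norm $2$ are
$$
t_\la=\de^*+\la+(1-\tfrac12\la^2)\de\qquad(\la\in M'),
$$
and for $\be\in R(M')$ there is a triangle sum
\begin{equation}\label{eq:tri}
t_{\la+\be}=t_\la+\big(\be-(1+(\la,\be))\de\big).
\end{equation}
For $\kappa\in M'$, the Eichler transformation $E_\kappa$ is the isometry that fixes $\de$, sends $\la\in M'$ to $\la-(\la,\kappa)\de$, and sends $t_\la$ to $t_{\la+\kappa}$. Interchanging $\de$ and $\de^*$ gives $t^*_\la$ and $E^*_\kappa$. We use Eichler's criterion in the following form \cite[Prop.~3.3]{GHS}: if $M$ is $2$-split, then the group generated by all $E_\kappa$ and $E_\kappa^*$ is transitive on $\{\al\mid \al^2=2,\ (\al,M)=\Z\}$. In particular, that set is then $R(M)$.

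\begin{lem}\label{lem:one}
If $M$ is $1$-split, then the component of $\be_1$ in $R(M)$ contains every $t_\la$ and generates $M$.
\end{lem}

\pf The component contains $\be_2$, and hence $\be_1+\de^*$ and all $\be_1+n\de$. It contains $t_\la$ because $(t_\la,\be_1+n\de)=(\la,\be_1)+n$. These vectors generate $M$. \qed

\begin{lem}\label{lem:two}
Let $M$ be $2$-split, and let $\widetilde M$ be $M$ or $M\oplus\Z\ga_0$ with $\ga_0$ in the radical.
\begin{itemize}
\item[(i)] The only closed subset of $R(M)$ containing all $t_\la$ is $R(M)$. In particular, $R(M)$ is connected.
\item[(ii)] Every additive map on $R(\widetilde M)$ is the restriction of a linear map on $\C\ot\widetilde M$.
\item[(iii)] For $\al\in R(\widetilde M)$, the roots $\xi$ with $(\xi,\al)=-1$ span $\C\ot\widetilde M$.
\item[(iv)] Let $0\ne\al\in M$ have level $l\neq\pm1$. There is a root $\be$ with $(\al,\be)\geq1$ such that the level of $\al-\be$ has absolute value $|l|-1$ if $l\ne0$, and $1$ if $l=0$.
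\end{itemize}
\end{lem}

\pf Let $C$ be the component of $\be_1$ in $R(M')$. It generates $M'$ by Lemma \ref{lem:one}, and each $\be\in C$ is a triangle sum $\be'+\be''$ in $C$.

(i) Let $S$ be the smallest closed set containing all $t_\la$. For $\be\in C$, it contains all $\be+n\de$ by \eqref{eq:tri}, and it contains $\be+\de^*=t_\be$. From
$$\be+n\de^*=(\be'+\de^*)+(\be''+(n-1)\de^*)$$
and negation, we get $\be+n\de^*\in S$ for all $n$. Since $t_0^*=t_0$, the starred version of \eqref{eq:tri} shows that $S$ contains all $t^*_\la$. By symmetry, $S$ is also the smallest closed set containing all $t_\la^*$. So $S$ is stable under all $E_\kappa$ and $E_\kappa^*$, and $S=R(M)$. Connectedness now follows from Lemma \ref{lem:one}.

(ii) Let $f$ be additive on $R(M)$. For $\be\in C$, put $g_\be(n)=f(\be+n\de)-f(\be)$. Then $g_\be(m+n)=g_{\be'}(m)+g_{\be''}(n)$, so $g_\be(n)=ng$ with $g$ independent of $\be\in C$. By \eqref{eq:tri}, the function $F(\la)=f(t_\la)-(1-\frac12\la^2)g$ satisfies $F(\la+\be)-F(\la)=f(\be)$ for $\be\in C$. Hence $F-F(0)$ is a homomorphism on $M'$. The linear map that extends it and sends $\de$ to $g$ and $\de^*$ to $F(0)$ agrees with $f$ on all $t_\la$. Additive maps are odd, so the two maps agree on $R(M)$ by (i). For $M\oplus\Z\ga_0$, repeat the argument about $g_\be$ with $\ga_0$ in place of $\de$, using the connectedness of $R(M)$.

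(iii) By transitivity we may take $\al=\be_1$ modulo the radical. Use the roots $\be_2$, $\be_2+\de$, $\be_2+\de^*$, $\be_2+\ga_0$, and the $t_\la$ with $(\la,\be_1)=-1$.

(iv) Write $\al=l\de^*+\al'+n\de$ with $\al'\in M'$. Then
$$(\al,t_\la)=l(1-\tfrac12\la^2)+(\al',\la)+n.$$
If $l\ne0$, this is unbounded in both directions, because $M'$ is indefinite. If $l=0$, it is not identically zero. In each case a suitable $\be=\pm t_\la$ works. \qed

\begin{subsec}{\rm\textbf{The Lie algebra of physical states.}}\end{subsec}

From now on, $\La=U_1\oplus\dots\oplus U_k\oplus\La_0$ is a $k$-split lattice of rank $d$ with $k\ge2$. Put
$$R=R(\La),\quad \h=\C\ot\La,\quad \h'=\C\ot\La',\quad I=\Z\de_1+\dots+\Z\de_k.$$
Every change of basis of $I$ extends to an isometry of $\La$. Hence the orthogonal complement of a sublattice of $I$ of rank $j<k$ is the sum of its radical and a $(k-j)$-split lattice. By Lemma \ref{lem:one}, it is spanned by its own roots.

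Fix a bimultiplicative map $\ep:\La\times\La\to\{\pm1\}$ with $\ep(\al,\al)=(-1)^{\al^2/2}$, so that $\ep(\al,\be)\ep(\be,\al)=(-1)^{(\al,\be)}$. The algebras below do not depend on this choice up to isomorphism. Using the usual triangular construction on an ordered basis that begins with the $\de_i$, we arrange that $\ep(\ga,\al)=1$ for all $\ga\in I$ and $\al\in\La$.

Let $V=S\ot\C[\La]$ be the lattice vertex algebra (\cite{Bo}, \cite{FLM}). Here $S=\bigoplus_N S_N$ is the polynomial algebra in the oscillators $h(-n)$, of degree $n>0$. We have $Y(e^\al,z)=E^-(\al,z)E^+(\al,z)c_\al z^{\al(0)}$, where $c_\al e^\be=\ep(\al,\be)e^{\al+\be}$ and
\begin{equation}\label{eq:E}
E^-(\al,z)=\exp\sum_{n>0}\frac{\al(-n)}{n}z^n,\qquad
E^+(\al,z)=\exp\Big(-\sum_{n>0}\frac{\al(n)}{n}z^{-n}\Big).
\end{equation}
Write $V_\al=S\ot e^\al$. Let $V^j$ be the $j$-eigenspace of the Virasoro operator $L_0$, and let $P^j$ consist of the vectors in $V^j$ killed by all $L_n$ with $n>0$. By \cite{Bo},
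$$\p=\p(\La)=P^1/L_{-1}P^0$$
is a $\La$-graded Lie algebra under $[u,v]=u_{(0)}v$. We have $\p_0=\h$, $\p_\al=\C e^\al$ if $\al^2=2$, and $\p_\al=0$ if $\al^2>2$. Let $\fm=\fm(\La)$ be the subalgebra generated by the $e^\al$ with $\al\in R$.

The \emph{depth} of $\al$ is $\dep\al=1-\frac12\al^2$. We set $\mu(N)=p_{d-1}(N)-p_{d-1}(N-1)$, so that
\begin{equation}\label{eq:mu}
\sum_N\mu(N)q^N=\prod_{n\ge1}(1-q^n)^{-(d-2)}\prod_{n\ge2}(1-q^n)^{-1}.
\end{equation}

\begin{subsec}{\rm\textbf{The Chevalley relations.}}\end{subsec}

\begin{defn}\label{def:g}
The Lie algebra $\g=\g(\La)$ is generated by the vector space $\h$ and elements $e_\al$ $(\al\in R)$, subject to the following relations:
\begin{itemize}
\item[(1)] $[\h,\h]=0$, and $[h,e_\al]=(h,\al)e_\al$ for $h\in\h$;
\item[(2)] $[e_\al,e_{-\al}]=-\al$;
\item[(3)] $[e_\al,e_\be]=\ep(\al,\be)e_{\al+\be}$ if $(\al,\be)=-1$;
\item[(4)] every bracket of generators whose weight has norm greater than $2$ is zero.
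\end{itemize}
\end{defn}

For an ADE root lattice these relations define the corresponding simple Lie algebra. In our setting they hold in $\p$, so there is a graded homomorphism $\pi:\g\to\p$ with $\pi(e_\al)=e^\al$. It is the identity on $\h$, and its image is $\fm$.

If $w$ is an isometry of $\La$, then $\ep(w\al,w\be)\ep(\al,\be)=\eta(\al)\eta(\be)\eta(\al+\be)$ for some $\eta:\La\to\{\pm1\}$. So $w$ lifts to an automorphism of $\g$ with $e_\al\mapsto\eta(\al)e_{w\al}$, and likewise to $\p$.

Because the norms of the weights are bounded above, $\g$ and $\p$ are sums of finite-dimensional modules for the copy of $\mathfrak{sl}_2$ attached to any root $\be$. Consequently, if $(\al,\be)\ge1$, then
\begin{equation}\label{eq:sl2}
\operatorname{ad}e_{-\be}:\g_\al\to\g_{\al-\be}\ \text{ is injective},\qquad
\operatorname{ad}e^{\be}:\p_{\al-\be}\to\p_\al\ \text{ is surjective}.
\end{equation}

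\section{The subalgebra generated by the real root vectors}

We use a second grading of $S$, called the \emph{height}. Give $\de^*(-n)$ height $1$, give $\de(-n)$ height $-1$, and give $h(-n)$ height $0$ when $h\perp\de,\de^*$. For all $n\ne0$, the operator $\de^*(n)$ raises height by one and $\de(n)$ lowers it by one. The \emph{leading term} of a vector or an operator is its component of greatest height. If $(\de,\al)=1$ and $n>0$, then
\begin{equation}\label{eq:lead}
\text{the leading term of $L_{-n}$ on $V_\al$ is multiplication by $\de^*(-n)$.}
\end{equation}
All of this makes sense for any isotropic $\de,\de^*\in\h$ with $(\de,\de^*)=1$. The next lemma is known (\cite{F}, \cite{Bo}), and its proof is short.

\begin{lem}\label{lem:dimp}
If $\al\neq0$, then $\dim\p_\al=\mu(\dep\al)$.
\end{lem}

\pf Choose $\de,\de^*\in\h$ as above with $(\de,\al)=1$. By \eqref{eq:lead}, $V_\al$ is a free module over the enveloping algebra of the $L_{-n}$, $n>0$. A basis is given by the monomials in the $d-1$ families of oscillators other than $\de^*$. The bilinear form on $V_\al$ for which $h(n)$ is adjoint to $h(-n)$ is nondegenerate, and it makes $L_n$ adjoint to $L_{-n}$. So $P^j_\al$ is the orthogonal complement of $\sum_{n>0} L_{-n}V_\al$ in $V^j_\al$, and $\dim P^j_\al=p_{d-1}(j-\frac12\al^2)$. Finally, $L_{-1}$ is injective on $V_\al$ by \eqref{eq:lead}. \qed

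\begin{thm}\label{thm:gen}
If $\La$ is $2$-split, then $\fm(\La)=\p(\La)$.
\end{thm}

\pf Clearly $\fm_0=\h$. By \eqref{eq:sl2}, Lemma \ref{lem:two}(iv) and the automorphism lifting $-1$, it suffices to treat weights $\al$ of level one. By Lemma \ref{lem:dimp}, we must show that $\dim\fm_\al\ge\mu(\dep\al)$ for those weights.

Let $\sigma\ne0$ lie in $\Z\de_1+\Z\de_2$. For $\be\in R(\sigma^\perp)$, we have $[e^{\be+\sigma},e^{-\be}]=-\be(-1)e^\sigma$ in $\p$. These roots span $\sigma^\perp$, so $\xi(-1)e^\sigma\in\fm$ for every $\xi\in\h$ orthogonal to $\sigma$.

In the level one part of $V^1$, the coefficient of $\de$ in the weight is determined by the condition $L_0=1$. We therefore identify that part with $S\ot\C[\La']$, and a weight space of depth $N$ becomes $S_N\ot e^\la$. Let $Q$ be the level one part of the sum of $L_{-1}V^0$ and the preimage of $\fm$ in $P^1$. Let $\gr Q$ be the span of the leading terms of its weight vectors. The space $Q$ is stable under the operators $(\xi(-1)e^\sigma)_{(0)}$, so $\gr Q$ is stable under their leading terms.

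We compute two families of these. For $h\in\h'$ and $m\neq0$, the leading term of $(h(-1)e^{m\de})_{(0)}$ is $h(m)$. Next put $\ga=\de_2$, $\sigma=\ga+n\de$ and $\xi=\de^*-n\de_2^*$. As $n$ varies, the leading terms of $(\xi(-1)e^\sigma)_{(0)}$ are the coefficients of
\begin{equation}\label{eq:leadX}
\sum_{j\ne0}\de^*(j)z^{-j-1}\,E^-(\ga,z)E^+(\ga,z)\,c_\ga z^{\ga(0)}.
\end{equation}

Let $B\subset S$ be the algebra generated by the $h(-n)$, $h\in\h'$, and the $\de^*(-n)$. Both families preserve $B\ot\C[\La']$, on which $\de^*(j)$ vanishes for $j>0$. Hence they preserve $G=\gr Q\cap(B\ot\C[\La'])$. As $G$ is a module for the Heisenberg algebra of $\h'$, it is the tensor product of the Fock space of $\h'$ with a subspace
$$G_0\subseteq\C[\de^*(-1),\de^*(-2),\dots]\ot\C[\La'].$$
We have $1\ot e^\la\in G_0$ for all $\la$, since $t_\la\in R$. Suppose $f\ot e^\la\in G_0$. Apply \eqref{eq:leadX} and take the component without $\h'$-oscillators. This gives $\de^*(-j)f\ot e^{\la+\ga}\in G_0$ for all $j>0$. By induction on the number of factors in a monomial, $G=B\ot\C[\La']$.

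Let $\al$ have level one and depth $N$, and put $B_N=B\cap S_N$. By \eqref{eq:lead}, $\gr Q_\al$ contains $\de^*(-1)S_{N-1}$ as well as $B_N$. These two spaces meet in $\de^*(-1)B_{N-1}$. Thus
$$\dim\fm_\al\ge\dim Q_\al-\dim S_{N-1}\ge \dim B_N-\dim B_{N-1}=\mu(N).\qed$$

\section{The toroidal subalgebra of $\g(\La)$}

\emph{In Sections 4 and 5, and in Section 6 through Theorem \ref{thm:main}, $k=3$.} Thus $\La'$ is $2$-split. We first construct elements of $\g$ corresponding to $\xi(-1)e^\ga\in\p$ for $\ga\in I$.

\begin{lem}\label{lem:lin}
For each $\ga\in I$, there is a linear map $\xi\mapsto\xi[\ga]$ from $\C\ot\ga^\perp$ to $\g_\ga$ such that
$$\be[\ga]=-[e_{\be+\ga},e_{-\be}]\qquad\text{for }\be\in R(\ga^\perp).$$
We have $\xi[0]=\xi$ and $\ga[\ga]=0$.
\end{lem}

\pf The case $\ga=0$ is relation (2). Let $\ga\ne0$, and put $f(\be)=-[e_{\be+\ga},e_{-\be}]$. Skew-symmetry gives
\begin{equation}\label{eq:skew}
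f(-\ga-\be)=-f(\be).
\end{equation}
Let $\be+\be'$ be a triangle sum in $\ga^\perp$. Set $a=-\be$, $b=-\be'$ and $c=\ga+\be+\be'$. These roots have pairwise inner products $-1$, and their sum is $\ga$. Therefore
$$\ep(b,c)=\ep(b,\ga)\ep(b,a)\ep(b,b)=\ep(a,b),$$
and in the same way $\ep(c,a)=\ep(b,c)$. The Jacobi identity for $e_a,e_b,e_c$ now reads $f(-a)+f(-b)+f(-c)=0$. With \eqref{eq:skew}, this says that $f$ is additive. It extends linearly by Lemma \ref{lem:two}(ii), and \eqref{eq:skew} gives $f(\ga)=0$. \qed

\begin{lem}\label{lem:tor}
Let $\ga,\ga'\in I$, and let $\eta\in\h$ be orthogonal to $\ga'$. Then
\begin{align}
[\eta[\ga'],e_\be]&=(\eta,\be)\,e_{\be+\ga'}&&\text{for }\be\in R(\ga'^\perp),\label{eq:A}\\
[\eta[\ga'],\xi[\ga]]&=(\eta,\ga)\,\xi[\ga+\ga']+(\eta,\xi)\,\ga'[\ga+\ga']&&\text{for }\xi\perp\ga,\ga'.\label{eq:B}
\end{align}
\end{lem}

\pf For \eqref{eq:A}, we may assume $\ga'\ne0$. By Lemma \ref{lem:two}(iii), we may also assume that $\eta$ is a root of $\ga'^\perp$ with $(\eta,\be)=-1$. Then $[e_{-\eta},e_\be]=0$ by (4), so
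$$[\eta[\ga'],e_\be]=[e_{-\eta},[e_{\eta+\ga'},e_\be]]
=\ep(\eta,\be)\,\ep(-\eta,\eta+\be+\ga')\,e_{\be+\ga'}=-e_{\be+\ga'}.$$
For \eqref{eq:B}, we may assume that $\xi$ is a root of $\{\ga,\ga'\}^\perp$. Applying \eqref{eq:A} to both factors of $\xi[\ga]=-[e_{\xi+\ga},e_{-\xi}]$ gives
$$(\eta,\xi+\ga)\,\xi[\ga+\ga']-(\eta,\xi)\,(\xi-\ga')[\ga+\ga'],$$
which is the right side of \eqref{eq:B}. \qed

\medskip
When $\La_0$ is a root lattice, these are among the relations of the toroidal extended affine Lie algebra with divergence-free derivations \cite{Bi}.

We now introduce three subspaces $\n_0\subseteq\n_1\subseteq\n$ of the level zero part of $\g$:
\begin{itemize}
\item $\n_0$ is the subalgebra generated by $\h$ and the $e_{\be+n\de}$, for $\be\in R(\La')$ and $n\in\Z$;
\item $\n_1$ is the $\n_0$-module generated by $\n_0$ and all the $\xi[\ga]$, $\ga\in I$;
\item $\n$ is the subalgebra generated by $\n_1$.
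\end{itemize}
They are stable under the lifts of the isometries that preserve $I$ and $\Z\de$. These isometries include the $E_\kappa$, the map $-1$, and the map that is $-1$ on $U_2$ and $1$ on $U_2^\perp$.

Since $\{\ga,\de\}^\perp$ is spanned by its roots,
\begin{equation}\label{eq:n0}
\xi[\ga]\in\n_0\quad\text{whenever}\quad(\xi,\de)=0.
\end{equation}
In particular, $\n_0$ contains the elements $h(m):=h[m\de]$ for $h\in\h'$. By \eqref{eq:A} and \eqref{eq:B},
\begin{equation}\label{eq:heis}
[h(m),h'(n)]=m(h,h')\de_{m+n,0}\,\de,\qquad [h(m),e_{\be+n\de}]=(h,\be)e_{\be+(m+n)\de},
\end{equation}
where $\de_{m+n,0}$ is the Kronecker symbol.

Let $J=\Z\de_2+\Z\de_3$. For $0\ne\ga\in J$ and $n\in\Z$, choose $\xi\perp\ga+n\de$ with $(\xi,\de)=1$, and put
$$X^\ga_n=\xi[\ga+n\de],\qquad X_n=X_n^{\de_2}.$$
By \eqref{eq:n0}, the class of $X_n^\ga$ modulo $\n_0$ does not depend on $\xi$. We write $\equiv$ for congruence modulo $\n_0$.

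\begin{lem}\label{lem:X}
\begin{itemize}
\item[(i)] The $\n_0$-module $\n_1/\n_0$ is generated by the $X_n$.
\item[(ii)] $[h(m),X_n]\equiv(h,\de_2)X_{m+n}$ for $h\in\h'$.
\item[(iii)] $[X_m,X_n]\in\n_1$.
\end{itemize}
\end{lem}

\pf Let $\ga,\ga'\in J$ be linearly independent. Then $\ga+n\de$, $\ga'+m\de$ and $\de$ are linearly independent. So the vector $\xi$ in $X_n^\ga$ may be taken orthogonal to $\ga'+m\de$ as well. For $\eta\in\h'$ orthogonal to $\ga'$, formulas \eqref{eq:B} and \eqref{eq:n0} then give
\begin{equation}\label{eq:C}
[\eta[\ga'+m\de],X_n^\ga]\equiv(\eta,\ga)X^{\ga+\ga'}_{m+n},\qquad [X^{\ga'}_m,X_n^\ga]\in\n_1 .
\end{equation}
The first formula produces from $X_n$ every $X_n^\ga$ with $\ga\notin\Z\de_2$. It produces the remaining ones from $X_n^{\de_3}$. This proves (i).

Put $\eta=\de_2^*+\de_3^*$ and $y=\eta[\de_2-\de_3]\in\n_0$. By \eqref{eq:C}, we have $X_n\equiv[y,X_n^{\de_3}]$.

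If $h\in\h'$ is orthogonal to $\ga$, then $[X_n^\ga,h(m)]\in\n_0$ by \eqref{eq:B} and \eqref{eq:n0}. So it remains to check (ii) for $h=\de_2^*$. In that case $[h(m),X^{\de_3}_n]\in\n_0$, and $[h(m),y]=\eta[\de_2-\de_3+m\de]$ by \eqref{eq:B}. Hence
$$[h(m),X_n]\equiv[\eta[\de_2-\de_3+m\de],X_n^{\de_3}]\equiv X_{m+n}.$$

For (iii), work modulo $\n_1$. There $[X_m,X_n]$ equals
$$[[X_m,y],X_n^{\de_3}]+[y,[X_m,X_n^{\de_3}]].$$
Since $[X_m,y]\equiv-X_m^{2\de_2-\de_3}$, both terms lie in $\n_1$ by \eqref{eq:C}. \qed

\section{The module generated by the roots of level one}

Let $\mathcal M$ be a $\La$-graded $\n_0$-module on which $\h$ acts by the weights. Suppose that all its weights have level one and norm at most $2$. An element of weight $m\de$ lowers depth by $m$. So \eqref{eq:heis} and the Stone--von Neumann theorem \cite[Thm.~1.7.3]{FLM} give
$$\mathcal M=S'\ot\Omega.$$
Here $S'$ is the polynomial algebra in the $h(-m)$, for $h\in\h'$ and $m>0$, and $\Omega$ is the common kernel of the $h(m)$ with $m>0$. We define $E^\pm(h,z)$ on $\mathcal M$ by \eqref{eq:E}.

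\begin{lem}\label{lem:FK}
For $\be\in R(\La')$, the following holds on $\mathcal M$:
$$e_\be(z):=\sum_n e_{\be+n\de}\,z^{-n-1}=E^-(\be,z)E^+(\be,z)Z_\be z^{\be(0)}.$$
The operator $Z_\be$ is invertible, commutes with all $h(m)$ for $m\ne0$, preserves depth, and adds $\be$ to the $\La'$-component of the weight. Moreover, $Z_{-\be}$ is a scalar multiple of $Z_\be^{-1}$.
\end{lem}

\pf By Lemma \ref{lem:lin}, \eqref{eq:heis} and (4), the elements $e_{\be+n\de}$, $-e_{-\be+n\de}$, $\be(n)$ and $\de$ satisfy the relations of affine $\mathfrak{sl}_2$. The bound on the norms makes $\mathcal M$ a restricted integrable module of level one for this algebra. Such a module is a direct sum of irreducible integrable highest weight modules \cite[Thm.~3.7]{DLM}. On those, the Frenkel--Kac theorem \cite{FK} gives the displayed formula, with $Z_\be$ invertible and commuting with the $\be(m)$, $m\ne0$, and with $Z_{-\be}$ proportional to $Z_\be^{-1}$. The formula determines $Z_\be$. Hence $Z_\be$ also commutes with $h(m)$ for $h\perp\be$. On $\mathcal M_\al$ it has weight $\be-(1+(\al,\be))\de$, which preserves the norm. \qed

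\medskip
Write $v_\la=e_{t_\la}$. If $\mathcal M$ is a submodule of $\g$ containing $v_\la$, then $v_\la\in\Omega$ by (4), and relation (3) gives
\begin{equation}\label{eq:Zv}
Z_\be v_\la=\pm v_{\la+\be}.
\end{equation}
Let $\cN$ be the $\n$-submodule of $\g$ generated by all the $v_\la$.

\begin{prop}\label{prop:N}
Let $\al$ have level one.
\begin{itemize}
\item[(i)] $\dim\cN_\al\le\mu(\dep\al)$.
\item[(ii)] Suppose that $\dep\al>0$, and let $\ga$ be either $\de_2$ or $-\de_2$. Then $\cN_\al$ is spanned by elements $[u,x]$ with $u\in\n_\sigma$ and $x\in\cN_{\al-\sigma}$, where $\sigma\in\Z\de\cup(\ga+\Z\de)$ and $(\sigma,\al)<0$.
\end{itemize}
\end{prop}

\pf By the automorphism that negates $U_2$, we may take $\ga=\de_2$. Let $F^0$ be the $\n_0$-module generated by the $v_\la$, and put $F^{j+1}=F^j+[\n_1,F^j]$. This is an exhaustive filtration of $\cN$ by $\n_0$-modules. Let
$$\mathcal M=F^0\oplus F^1/F^0\oplus F^2/F^1\oplus\cdots=S'\ot\Omega.$$
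The space $\n_1/\n_0$ acts on $\mathcal M$, raising the filtration degree by one.

Put $X(z)=\sum_n X_nz^{-n}$. By Lemma \ref{lem:X}(ii), we have $[h(m),X(z)]=(h,\ga)z^mX(z)$ on $\mathcal M$. Thus $E^-(\ga,z)^{-1}X(z)E^+(\ga,z)^{-1}$ commutes with every $h(m)$, $m\ne0$, and we may write
\begin{equation}\label{eq:theta}
X(z)=E^-(\ga,z)E^+(\ga,z)\sum_n\theta_n\,z^{\ga(0)-n}.
\end{equation}
Each $\theta_n$ acts on the factor $\Omega$, lowers depth by $n$, and adds $\ga$ to the $\La'$-component of the weight. We establish three properties of these operators.

\smallskip
(a) \emph{The $\theta_n$ commute with one another.} The $X_n$ commute on $\mathcal M$ by Lemma \ref{lem:X}(iii). Since $\ga^2=0$, the factors $E^\pm(\ga,z)$ and $z^{\ga(0)}$ commute with each other and with the $\theta_n$. The claim follows from \eqref{eq:theta}.

\smallskip
(b) \emph{If $\be\in R(\La')$ and $(\be,\ga)=1$, then $Z_\be\theta_n=-\theta_nZ_\be$.} The weight of $[e_{\be+m\de},X_n]$ has norm $4$, so $e_\be(w)$ commutes with $X(z)$. Move all factors $E^+$ to the right, using
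$$E^+(\be,w)E^-(\ga,z)=(1-z/w)E^-(\ga,z)E^+(\be,w)$$
and the same identity with the roles exchanged. On $\Omega$ we obtain
$$(w-z)\sum_n(Z_\be\theta_n+\theta_nZ_\be)\,w^{\be(0)}z^{\ga(0)-n}=0.$$
On a weight vector only two powers of $w$ occur, and the higher one gives (b).

\smallskip
(c) \emph{$\theta_nv_\la=0$ for $n\ge-1$.} For $n>0$ this holds because depths are nonnegative. For $n=0$ and $n=-1$, it suffices by \eqref{eq:theta} to show that $[X_m,v_\la]\in F^0$ whenever $(\ga+m\de,t_\la)$ is $0$ or $-1$. After applying $E_{-\la}$, we may assume that $t_\la$ is $\rho:=t_0=\de^*+\de$. Then $m=0$ or $m=-1$.

If $m=0$, then $\rho\in R(\ga^\perp)$, since $(\rho,\be_1-\de)=-1$. So $[X_0,e_\rho]\in\C e_{\rho+\ga}\subseteq F^0$ by \eqref{eq:A}.

If $m=-1$, put $\sigma=\ga-\de$ and $\xi=\de^*+\de_2+\de_2^*$. Then $\xi\in R(\sigma^\perp)$, since $(\xi,\be_1-\de)=-1$, and $X_{-1}\equiv\xi[\sigma]$. As $(\xi,\rho)=1$ and $(\xi+\sigma,\rho)=0$, relations (3) and (4) give
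$$[\xi[\sigma],e_\rho]=\pm[e_{\xi+\sigma},e_{\rho-\xi}].$$
Here $\xi+\sigma$ is a root of level one and $e_{\rho-\xi}\in\n_0$. So this bracket lies in $F^0$, and (c) is proved.

\smallskip
Let $\Omega'$ be the span of all vectors $\theta_{n_1}\cdots\theta_{n_j}v_\la$. By (b) and \eqref{eq:Zv}, it is stable under $Z_{\be}^{\pm1}$ for $(\be,\ga)=1$. So $S'\ot\Omega'$ is stable under the $e_{\pm\be+n\de}$ for these $\be$. Together with $\h$, they generate $\n_0$, by relation (3) and Lemma \ref{lem:two}(i) applied to $\La'$. The space $S'\ot\Omega'$ is also stable under the $X_n$, and hence under $\n_1/\n_0$ by Lemma \ref{lem:X}(i). It is therefore all of $\mathcal M$.

By (a) and (c), $\Omega=\Omega'$ is spanned by the vectors
$$\theta_{-n_1}\cdots\theta_{-n_j}v_\la\qquad(n_1\ge\dots\ge n_j\ge2).$$
In a given weight, $\la$ is determined by $j$. Since $\dim\h'=d-2$, comparison with \eqref{eq:mu} proves (i).

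For (ii), let $\omega\in\Omega$ be a weight vector and let $n\ge2$. By \eqref{eq:theta}, $\theta_{-n}\omega$ differs from a suitable $X_m\omega$ by a sum of terms $h(-i)x$ with $i>0$. Thus $\mathcal M_\al$ is spanned by images of operators $h(-i)$ and $X_m$ that strictly increase depth. For isotropic $\sigma$ we have $\dep(\al-\sigma)=\dep\al+(\sigma,\al)$, so their weights satisfy $(\sigma,\al)<0$. Induction on the filtration degree lifts the statement to $\cN$. \qed

\section{The structure of $\g(\La)$}

Let $\cN^-$ be the image of $\cN$ under the automorphism lifting $-1$. It is the $\n$-module generated by the $e_{-t_\la}$.

\begin{lem}\label{lem:pair}
$[e_{t_\la},e_{-t_\nu}]\in\n$ for all $\la,\nu\in\La'$.
\end{lem}

\pf After applying $E_{-\nu}$, we may assume that $t_\nu=\rho$. Put $\phi(\la)=[e_{t_\la},e_{-\rho}]$. Then $\phi(0)\in\h$, so let $\la\ne0$.

Suppose that $\be\in R(\La')$ and $(\be,\la)\ge1$. Put $\tilde\be=t_\la-t_{\la-\be}=\be+(1-(\la,\be))\de$. Then $(\tilde\be,-\rho)\geq0$, so $[e_{\tilde\be},e_{-\rho}]=0$ by (4). It follows that
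$$\phi(\la)=\pm[e_{\tilde\be},\phi(\la-\be)].$$
Lemma \ref{lem:two}(iv), applied to $\La'$ and $\de_2$, now reduces us to the case $(\la,\de_2)=\pm1$. By the automorphism that negates $U_2$, we may take $(\la,\de_2)=1$.

We now exchange the roles of $U_1$ and $U_2$. The root $t_\la$ has level one with respect to $\de_2$, and $\rho$ is a root of $U_2^\perp$. Apply Lemma \ref{lem:FK} and \eqref{eq:Zv} to the level one part of $\g$ with respect to $\de_2$. They show that $[e_{-\rho},e_{t_\la}]$ is obtained by applying a polynomial in the operators $\operatorname{ad}\rho[-m\de_2]$, $m>0$, to $e_\al$. Here $\al$ is the root of the form $t_\la-\rho+n\de_2$. The $\La'$-component $\la+n\de_2$ of $\al$ has norm $2$ and inner product $1$ with $\de_2$, so it lies in $R(\La')$. Thus $e_\al\in\n_0$. Since $\rho[-m\de_2]\in\n_1$, we conclude that $\phi(\la)\in\n$. \qed

\begin{prop}\label{prop:closed}
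$[\cN,\cN^-]\subseteq\n$, and $\cN$ is the whole level one part of $\g$.
\end{prop}

\pf We show that $[\cN_\al,\cN^-_\be]\subseteq\n$ by induction on $\dep\al+\dep\be$. If both depths are zero, then both spaces are spanned by root vectors, by Proposition \ref{prop:N}(i), and Lemma \ref{lem:pair} applies. Otherwise we may assume, by symmetry, that $\dep\al>0$.

Choose $\ga=\pm\de_2$ with $(\ga,\al+\be)\ge0$. Let $[u,x]$ and $\sigma$ be as in Proposition \ref{prop:N}(ii), and let $y\in\cN^-_\be$. Then
$$[[u,x],y]=[u,[x,y]]-[x,[u,y]].$$
We have $\dep(\al-\sigma)<\dep\al$. Since $\al+\be$ has level zero, $(\sigma,\al+\be)\ge0$. Hence $(\sigma,\be)>0$, and $\dep(\be+\sigma)<\dep\be$. By induction, both terms lie in $\n$.

It follows that the sum of $\n$ and the two subalgebras generated by $\cN$ and by $\cN^-$ is a subalgebra. Its level one part is $\cN$. It contains $\h$ and all $e_{\pm t_\la}$, and so it is $\g$, by relation (3) and Lemma \ref{lem:two}(i). \qed

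\medskip
The two bounds at level one now give our main result.

\begin{thm}\label{thm:main}
Let $\La$ be a nondegenerate even lattice of rank $d$ that contains $U\oplus U\oplus U\oplus A_2$. Then $\pi:\g(\La)\to\p(\La)$ is an isomorphism. In particular, $\g(\La)_0=\h$, and for every nonzero $\al\in\La$,
$$\dim\g(\La)_\al=p_{d-1}\big(1-\tfrac12\al^2\big)-p_{d-1}\big(-\tfrac12\al^2\big).$$
\end{thm}

\pf The map $\pi$ is onto by Theorem \ref{thm:gen}. Let $K$ be its kernel, a graded ideal. If $\al$ has level one, then Propositions \ref{prop:closed} and \ref{prop:N} and Lemma \ref{lem:dimp} give
$$\dim\g_\al=\dim\cN_\al\le\mu(\dep\al)=\dim\p_\al,$$
so $K_\al=0$. By the automorphism lifting $-1$, the same dimension bound holds at level $-1$. For any other $\al\ne0$, repeated use of \eqref{eq:sl2} and Lemma \ref{lem:two}(iv) embeds $K_\al$ in a weight space of $K$ of level $\pm1$. Hence $K_\al=0$ for all $\al\ne0$.

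In particular, $\g_{-\al}=\C e_{-\al}$ for $\al\in R$. Since the $e_\al$ generate $\g$, we get $\g_0=\sum_{\al\in R}[e_\al,\g_{-\al}]=\h$. Thus $K=0$. \qed

\medskip
To describe the ideals, we quote two results. The first is Brower's theorem (\cite{Br}; see also \cite{GN}). For $\al\ne0$, it identifies $P^1_\al$, with its contravariant form, with the degree $\dep\al$ part of the tensor product of a Fock space on $d-2$ families of oscillators and the Virasoro Verma module of central charge $26-d$ and highest weight $0$. The theorem is usually stated in Minkowski signature, but over $\C$ the space $P^1_\al$ and its form depend only on $d$ and $\al^2$. The second result is that the irreducible Virasoro module of central charge $c$ and highest weight $0$ has character $\prod_{n\ge2}(1-q^n)^{-1}$, unless $c=1-6(r-s)^2/rs$ with coprime $r,s\ge2$ (see \cite{GK}).

\begin{cor}\label{cor:simple}
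Let $\La$ be $2$-split. If $d\ne26$, then $\p(\La)$ is simple. If $d=26$, then $\p(\La)$ has a unique maximal ideal, this ideal is nonzero, and each $\al\ne0$ has multiplicity $p_{24}(1-\frac12\al^2)$ in the quotient. For $3$-split $\La$, the same holds for $\g(\La)$.
\end{cor}

\pf The Lie algebra $\p$ has an invariant form that extends the form on $\h$ \cite{Bo}. It satisfies $[x,y]=(x,y)\al$ for $x\in\p_\al$ and $y\in\p_{-\al}$. Every ideal is graded. An ideal that meets $\h$ nontrivially contains some $e^\al$ with $\al\in R$. It then contains all of them, because $R$ is connected, and so it equals $\p$ by Theorem \ref{thm:gen}. Any other ideal lies in the radical of the form. Thus the radical is the unique maximal ideal.

The rank of the form on $\p_\al\times\p_{-\al}$ is the rank of the contravariant form on $P^1_\al$. An exceptional central charge is an integer only if $rs$ divides $6$, which means $c=0$. For $c=0$ the irreducible module is trivial. The assertions now follow from the two quoted results and \eqref{eq:mu}. \qed

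\medskip
Finally, let $f$ be an isolated surface singularity in $\C^3$ that is not simple, simple elliptic, or a cusp. Let $\La$ be its Milnor lattice, with the sign of the form reversed. Ebeling \cite{E} proved that $\La$ contains $U\oplus U\oplus A_2$, and that the vanishing cycles are exactly the vectors with $\al^2=2$ and $(\al,\La)=\Z$.

\begin{cor}\label{cor:sing}
Suppose that $\La$ is nondegenerate, and let $d$ be the Milnor number of $f$. The Lie algebra generated by the vertex operators of the vanishing cycles is $\p(\La)$. Its multiplicities are those of Theorem \ref{thm:main}, and it is simple unless $d=26$. If $f$ deforms to $x^2+y^3+z^{13}$, then this Lie algebra has the presentation of Definition \ref{def:g}.
\end{cor}

\pf By Ebeling's theorem, $\La$ is $2$-split and $R$ is the set of vanishing cycles. So the first assertions follow from Theorem \ref{thm:gen}, Lemma \ref{lem:dimp} and Corollary \ref{cor:simple}. The lattice of $x^2+y^3+z^{13}$ is $E_8\oplus E_8\oplus U^4$, and it embeds in the lattice of any singularity that deforms to it. In that case $\La$ is $3$-split, and Theorem \ref{thm:main} applies. \qed

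\medskip
For example, at the norms $2,0,-2,-4$ the nonzero weights have multiplicities $1,10,66,341$ for $x^2+y^3+z^7$, and $1,22,276,2553$ for $x^2+y^3+z^{13}$.

\begin{rem}\label{rem:open}
We have not proved the presentation for lattices with only two hyperbolic planes; the third is used throughout Sections 4--6. Nor have we treated degenerate lattices. Slodowy's intersection matrix algebra has generators only for a distinguished basis of vanishing cycles and their negatives. In the setting of Corollary \ref{cor:sing}, it maps onto $\p(\La)$, since the reflections in the basis carry it to all of $R$. When $\La$ is $3$-split, Theorem \ref{thm:main} reduces the injectivity of this map to showing that the generators extend to a family satisfying relations (2) and (3). We do not know whether they always do.
\end{rem}

\end{document}
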